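# Which categories have a noetherian form?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noetherian form is a self-dual structure on a category that supports the isomorphism theorems of group theory. We solve the existence problem for these forms. A proper factorization system is induced by a noetherian form if and only if any two subobjects have a pullback, any two quotients have a pushout, and each object has only a set of subobjects and quotients. In particular, every locally presentable category and every fibre-small topological category over sets has a noetherian form. We also prove a full embedding theorem into presheaf toposes, and determine exactly when the fibres can be chosen distributive or finite.

## 1. Introduction

Goswami and Janelidze [GJ] introduced noetherian forms to meet Mac Lane's request [ML] for self-dual axioms for the homomorphism theorems of non-abelian groups. Every noetherian form on a category $\mathcal C$ induces a proper factorization system $(\mathcal E,\mathcal M)$. The *existence problem* asks which categories, and which factorization systems, arise in this way.

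Two conditions are known to be necessary [DJvN, §2].

- **(H)** Any two $\mathcal M$-morphisms with a common codomain have a pullback, their *intersection*. Any two $\mathcal E$-morphisms with a common domain have a pushout, their *cointersection*.
- **(W)** For every object $X$, the poset $\operatorname{Sub}X$ of $\mathcal M$-subobjects and the poset $\operatorname{Quot}X$ of $\mathcal E$-quotients are small.

### Previous results

Semi-abelian categories and Grandis exact categories have noetherian forms [GJ]. Janelidze and van Niekerk [JvN] added toposes. They also characterized the factorization systems of a restricted class of forms, those with exact join decomposition. Van Niekerk treated algebraic categories (see [DJvN, §1]), and Janelidze [J] treated categories of operadic trees with an empty tree adjoined.

The strongest previous results are due to Dayaram, Janelidze and van Niekerk [DJvN]. They prove that a system satisfying (H) is induced by a noetherian form if and only if there is a *transfer functor* $\mathcal C\to\mathbf{Set}$. This is a conservative functor that sends $\mathcal E$ to surjections and $\mathcal M$ to injections, and preserves intersections and cointersections. They deduce that if a form exists, then one with modular fibres exists.

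They construct transfer functors for wide classes of essentially algebraic and topological categories. These include small categories and topological spaces; the latter case had been open for several years. The constructions use special features of the examples, such as universal semigroups or test objects with an extension property. To my knowledge, no intrinsic criterion for existence was known, and it was not known whether (H) and (W) suffice, even in locally presentable categories.

### New results

Throughout, $(\mathcal E,\mathcal M)$ is a proper factorization system on a locally small category $\mathcal C$. Smallness refers to a fixed universe.

**Theorem A (existence).** *The following are equivalent.*

1. *$(\mathcal E,\mathcal M)$ is induced by a noetherian form.*
2. *(H) and (W) hold.*
3. *(H) holds and there is a faithful transfer functor $\mathcal C\to\mathbf{Set}$.*

**Corollary.** *Let $\mathcal C$ be complete, cocomplete, well-powered and co-well-powered. Then $\mathcal C$ has a noetherian form, and every proper factorization system on $\mathcal C$ is induced by one. This applies to all locally presentable (equivalently, essentially algebraic) categories and to all fibre-small topological categories over $\mathbf{Set}$.*

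Indeed, such a category has the proper system (epi, extremal mono) [AHS, §14], and all its proper systems satisfy (H) and (W). The two named classes satisfy the hypotheses by [AR, Ch. 1] and [AHS, §21]. As another example, Hausdorff spaces have noetherian forms whose quotients are, respectively, the dense maps, the surjections and the topological quotient maps.

**Theorem B (full embedding).** *If $\mathcal C$ is small and satisfies (H), there is a full and faithful functor from $\mathcal C$ to a presheaf topos that sends $\mathcal E$ to epimorphisms and $\mathcal M$ to monomorphisms, and preserves intersections and cointersections.*

*Consequently, a small category has a noetherian form if and only if it is equivalent to a full subcategory of a presheaf topos closed under images, intersections and cointersections.*

In the last sentence, the three operations are those of the topos, applied to morphisms between objects of the subcategory. Theorem B is an analogue of Barr's embedding theorem [B], with no pullback stability assumed.

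For $e:X\to Y$ in $\mathcal E$ and $m:A\to X$ in $\mathcal M$, factor $em=m'e'$. Write $e(m)=[m']\in\operatorname{Sub}Y$ and $e|_m=[e']\in\operatorname{Quot}A$.

**Theorem C (distributive fibres).** *$(\mathcal E,\mathcal M)$ is induced by a noetherian form with distributive fibres if and only if it satisfies (H), (W) and the following conditions.*

- **(C1)** *For each $e\in\mathcal E$, the map $[m]\mapsto e(m)$ preserves binary intersections.*
- **(C2)** *For each $m\in\mathcal M$, the map $[e]\mapsto e|_m$ preserves binary cointersections.*

*The fibres can then be chosen to be power sets.*

**Theorem D (finite fibres).** *$(\mathcal E,\mathcal M)$ is induced by a noetherian form with finite fibres if and only if (H) holds, all $\operatorname{Sub}X$ and $\operatorname{Quot}X$ are finite, and there is no infinite sequence $X_0,X_1,\dots$ in which each $X_{i+1}$ is a proper $\mathcal M$-subobject or a proper $\mathcal E$-quotient of $X_i$.*

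### Method

Our construction resembles the one in [J]. There an element of the fibre over a tree is a *marked quotient*: a pruning, together with a point of the pruned tree or an empty marking. Morphisms are composed by restricting a pruning to a subtree.

For trees one layer suffices, because a quotient of a subobject is also a subobject of a quotient. This fails in general. We therefore use marked *towers* of subobjects and quotients of arbitrary length, and restrict them one layer at a time.

The resulting diagrams are strips of the "pyramid" of [GJ]. In that paper the pyramid is derived from a given form. We observe that building it needs only (H), and we derive a form from it.

## 2. Preliminaries

A factorization system is *proper* if $\mathcal E$ consists of epimorphisms and $\mathcal M$ of monomorphisms. We use the following standard facts and their duals. The class $\mathcal M$ is closed under composition and pullback. If $gf\in\mathcal M$, then $f\in\mathcal M$. A composite of two $\mathcal M$-morphisms is invertible only if both are. Also, $\mathcal E\cap\mathcal M$ is the class of isomorphisms.

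We order quotients by $[p]\le[q]$ when $q$ factors through $p$. Thus intersections are meets in $\operatorname{Sub}X$ and cointersections are joins in $\operatorname{Quot}X$.

Suppose each object $X$ is given a small bounded lattice $\Lambda_X$, its *fibre*. Suppose each $f:X\to Y$ is given, functorially, a monotone map $f_!:\Lambda_X\to\Lambda_Y$ with right adjoint $f^{-1}$. Put $\operatorname{Im}f=f_!\top$ and $\operatorname{Ker}f=f^{-1}\bot$.

Call $m$ an *embedding* if every $f$ with $\operatorname{Im}f\le\operatorname{Im}m$ factors uniquely through $m$. Call $e$ a *quotient* if every $f$ with $\operatorname{Ker}e\le\operatorname{Ker}f$ factors uniquely through $e$. These data are a *noetherian form* if:

- **(N1)** $f^{-1}f_!U=U\vee\operatorname{Ker}f$ and $f_!f^{-1}U'=U'\wedge\operatorname{Im}f$ for all $f,U,U'$.
- **(N2)** Every $f$ equals $me$, where $e$ is a quotient with $\operatorname{Ker}e=\operatorname{Ker}f$ and $m$ is an embedding with $\operatorname{Im}m=\operatorname{Im}f$.
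- **(N3)** The join of two kernels is a kernel, and the meet of two images is an image.

We recall the following from [DJvN, Lemmas 2.1–2.3].

**Known facts.** The quotients and embeddings of a noetherian form constitute a proper factorization system, which satisfies (H). The maps $\operatorname{Im}:\operatorname{Sub}X\to\Lambda_X$ and $\operatorname{Ker}:\operatorname{Quot}X\to\Lambda_X$, which are order embeddings by definition, preserve binary meets and binary joins respectively. An embedding $m$ identifies the fibre of its domain with $[\bot,\operatorname{Im}m]$. A quotient $e$ identifies the fibre of its codomain with $[\operatorname{Ker}e,\top]$.

In particular, (1) implies (2) in Theorem A. **From now on we assume (H).**

A *premodel* is a functor $\mathcal C\to\mathbf{Set}$ that sends $\mathcal M$ to injections and intersections to pullbacks. A *model* is a premodel that also sends $\mathcal E$ to surjections and cointersections to pushouts. So a transfer functor is a conservative model. A *pointed* (pre)model is one equipped with base points $0$ preserved by all morphisms.

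The next lemma is an instance of the transfer theorem of [DJvN]. We include its short proof.

**Lemma 2.1.** *Let $G$ be a conservative pointed model and $k$ a field. Let $V(X)$ be the $k$-vector space with basis $G(X)\setminus\{0\}$, the base point being the zero vector. The subspace lattices of the $V(X)$, with images and preimages under the maps $V(f)$, are a noetherian form inducing $(\mathcal E,\mathcal M)$.*

*Proof.* Functoriality and (N1) are linear algebra. For $m\in\mathcal M$ and $e\in\mathcal E$, the map $V(m)$ is injective and $V(e)$ is surjective. Hence $\operatorname{Im}(me)=\operatorname{Im}m$ and $\operatorname{Ker}(me)=\operatorname{Ker}e$.

Images are spanned by subsets of the basis, and $G$ preserves intersections. So the intersection of $m,n\in\mathcal M$ has image $\operatorname{Im}m\cap\operatorname{Im}n$. Linearization of pointed sets is a left adjoint, so $V$ sends cointersections to pushouts. Hence the cointersection of $p,q\in\mathcal E$ has kernel $\operatorname{Ker}p+\operatorname{Ker}q$. This proves (N3).

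Let $f=nq$ with $n\in\mathcal M$ and $q\in\mathcal E$. Suppose $\operatorname{Im}f\le\operatorname{Im}m$ with $m\in\mathcal M$, and form the intersection $nm'=mn'$. Then $\operatorname{Im}(nm')=\operatorname{Im}n$, so $V(m')$ is bijective. Hence $G(m')$ is bijective and $m'$ is invertible. Thus $f$ factors through $m$, uniquely because $m$ is monic.

Similarly, suppose $\operatorname{Ker}p\le\operatorname{Ker}f$ with $p\in\mathcal E$, and form the cointersection $p'q=q'p$. Then $\operatorname{Ker}(p'q)=\operatorname{Ker}q$, so $V(p')$ is bijective and $p'$ is invertible. Thus $f$ factors uniquely through $p$.

So $\mathcal M$ consists of embeddings and $\mathcal E$ of quotients, which gives (N2). Both inclusions are equalities, because each class of a factorization system is the orthogonal of the other. ∎

## 3. Steps and diamonds

A *step* $s:A\rightsquigarrow X$ is one of the following:

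- a morphism $m:A\to X$ in $\mathcal M$ (*type $\mathcal M$*);
- the formal reverse $e^\circ$ of a morphism $e:X\to A$ in $\mathcal E$ (*type $\mathcal E$*).

The type is part of the data, so each object has two identity steps. Steps of the same type compose, with $e^\circ d^\circ=(de)^\circ$. A step is *invertible* if its underlying morphism is. To *rename* a vertex of a diagram is to replace it along an isomorphism, adjusting the incident arrows.

Let $s:A\rightsquigarrow X$ and $t:B\rightsquigarrow X$ be steps. A *diamond* $(s,t;t',s')$ consists of these together with a step $t':D\rightsquigarrow A$ of the type of $t$ and a step $s':D\rightsquigarrow B$ of the type of $s$, subject to the following condition.

| $s$ | $t$ | Condition |
|---|---|---|
| type $\mathcal M$ | type $\mathcal M$ | the underlying square is a pullback |
| type $\mathcal E$ | type $\mathcal E$ | the underlying square is a pushout |
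| $e^\circ$ | $m$ | $t'=m'$, $s'=(e')^\circ$ and $em=m'e'$ |
| $m$ | $e^\circ$ | $t'=(e')^\circ$, $s'=m'$ and $em=m'e'$ |

The definition is symmetric: $(t,s;s',t')$ is then also a diamond. Renaming any vertex of a diamond gives a diamond.

**Lemma 3.1.**

(a) *Any two steps into $X$ extend to a diamond, uniquely up to renaming $D$.*

(b) *Let $(s,t_1;t_1',s_1)$ and $(s_1,t_2;t_2',s_2)$ be diamonds, with $t_1,t_2$ of the same type. Then $(s,t_1t_2;t_1't_2',s_2)$ is a diamond.*

(c) *$(s,1;1,s)$ is a diamond for either type of identity step, and $(s,s;1,1)$ is a diamond.*

*Proof.* Part (a) is the existence and uniqueness of intersections, cointersections and factorizations.

If $s$ has the type of the $t_i$, then (b) is the pasting of pullbacks or of pushouts. If $s=e^\circ$ and $t_i=m_i$, the equations $em_1=m_1'e_1$ and $e_1m_2=m_2'e_2$ give $em_1m_2=m_1'm_2'e_2$. The remaining case is dual.

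The first assertion of (c) is immediate. The second says that $\mathcal M$-morphisms are monic and $\mathcal E$-morphisms are epic. ∎

## 4. Marked towers

In this section we also assume (W). Fix a pointed premodel $F$. We shall embed it in a model.

### Restricting marks

For $x\in F(X)$ and a step $s:A\rightsquigarrow X$, define $x|s\in F(A)$ by
$$x|e^\circ=F(e)x,\qquad
x|m=\begin{cases}y&\text{if }x=F(m)y,\\ 0&\text{if }x\notin\operatorname{im}F(m).\end{cases}$$
This operation is compatible with renaming. For $s,t$ of the same type,
$$0|s=0,\qquad x|1=x,\qquad x|(st)=(x|s)|t.\tag{1}$$
For every diamond $(s,m;m',s')$ with $m$ of type $\mathcal M$,
$$(F(m)x)|s=F(m')(x|s').\tag{2}$$

If $s=e^\circ$, equation (2) follows by applying $F$ to $em=m'e'$. If $s=n$ and $s'=n'$ have type $\mathcal M$, then $F$ sends the square $nm'=mn'$ to a pullback. So $F(m)x$ lies in the image of $F(n)$ exactly when $x=F(n')d$ for some $d$. In that case both sides of (2) equal $F(m')d$. Otherwise both are $0$.

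### The construction

A *marked tower* over $X$ is a tuple $(w;x)=(t_1,\dots,t_n;x)$, with $n\ge0$, consisting of steps $t_i:X_i\rightsquigarrow X_{i-1}$, where $X_0=X$, and a *mark* $x\in F(X_n)$. Consider the equivalence relation generated by the following moves.

- **(T1)** Rename some $X_i$ with $i\ge1$, transporting the mark by $F$ if $i=n$.
- **(T2)** Compose two consecutive steps of the same type, or delete an identity step.
- **(T3)** Replace $(w,m;x)$ by $(w;F(m)x)$, where $m$ has type $\mathcal M$.
- **(T4)** Replace a tower with mark $0$ by any other tower over $X$ with mark $0$.

Let $F^\sharp(X)$ be the set of classes $[w;x]$. No move changes whether the mark is zero. The towers with mark $0$ therefore form one class, which we take as the base point.

Choose representatives for the subobjects and quotients of every object. Applying (T1) from left to right, we can make every step of a tower a chosen representative. Hence $F^\sharp(X)$ is small, by (W).

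To a step $s:A\rightsquigarrow X$ we attach two pointed maps. The first is *prefixing*:
$$s_*:F^\sharp(A)\to F^\sharp(X),\qquad s_*[w;x]=[s,w;x].$$
It visibly respects the moves.

The second is *restriction*. Given a tower $(t_1,\dots,t_n;x)$ over $X$, put $s_0=s$ and successively choose diamonds
$$(s_{i-1},t_i;t_i',s_i),\qquad s_i:A_i\rightsquigarrow X_i,\qquad 1\le i\le n.$$
Call this a *ladder*, with *rungs* $s_i$. Its *output* is the marked tower on the right in the definition
$$s^*:F^\sharp(X)\to F^\sharp(A),\qquad s^*[t_1,\dots,t_n;x]=[t_1',\dots,t_n';\,x|s_n].$$

**Lemma 4.1.** *The map $s^*$ is well defined.*

*Proof.* By Lemma 3.1(a) and induction, two ladders for the same tower differ by renaming $A_1,\dots,A_n$. Their outputs therefore differ by (T1). We may thus check each move using any convenient ladder.

(T1) Rename $X_i$ in the ladder as well. The output is unchanged.

(T2) If two consecutive steps are composed, paste their diamonds by Lemma 3.1(b). The two output steps are composed and all later rungs are unchanged. At an identity step, use the diamond $(s_{i-1},1;1,s_{i-1})$. It outputs an identity step and leaves the rung unchanged.

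(T3) Take a ladder for $w$ with output steps $w'$ and last rung $r$. Extend it by a diamond $(r,m;m',r')$. By (T3) and (2),
$$[w',m';\,x|r']=[w';\,F(m')(x|r')]=[w';\,(F(m)x)|r].$$

(T4) A zero mark restricts to a zero mark. ∎

**Lemma 4.2.**

(a) *$1_*$ and $1^*$ are identity maps. For composable $s,t$ of the same type, $(st)_*=s_*t_*$ and $(st)^*=t^*s^*$.*

(b) *For every diamond $(s,t;t',s')$, we have $s^*t_*=t'_*(s')^*$.*

(c) *For every step $s$, we have $s^*s_*=\mathrm{id}$.*

*Proof.* (a) The assertions about prefixing are (T2). For $1^*$, use a ladder whose rungs are identities. For $(st)^*$, take a ladder for $s$, and then a ladder for $t$ on its output. By Lemma 3.1(b) and symmetry, composing corresponding rungs gives a ladder for $st$. The marks agree by (1).

(b) Start the ladder for $(t,w;x)$ with the given diamond. The remainder is a ladder for $(w;x)$ with first rung $s'$.

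(c) Apply (b) to $(s,s;1,1)$. ∎

Call a subfunctor $H\subseteq N$ *closed* if, for every $m:A\to X$ in $\mathcal M$ and $z\in N(A)$, the condition $N(m)z\in H(X)$ implies $z\in H(A)$.

**Proposition 4.3.** *The formula $F^\sharp(me)=m_*(e^\circ)^*$ makes $F^\sharp$ a pointed model. The map $\eta(x)=[\,;x]$ identifies $F$ with a closed subfunctor of $F^\sharp$.*

*Proof.* Write $e_\sharp=(e^\circ)^*$, so that $(de)_\sharp=d_\sharp e_\sharp$.

*Functoriality.* Lemma 4.2(b) gives
$$e_\sharp m_*=m'_*e'_\sharp\qquad\text{whenever }em=m'e'.\tag{3}$$
For an isomorphism $\theta$, the equation $1\circ\theta=1\circ\theta$ in (3) gives $\theta_*=\theta_\sharp$. Therefore $(m\theta)_*(\theta^{-1}e)_\sharp=m_*e_\sharp$, so $F^\sharp(f)$ does not depend on the factorization of $f$. Identities are preserved by Lemma 4.2(a). Given composable morphisms with factorizations $f=me$ and $g=nd$, factor $dm=m'd'$. Then
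$$F^\sharp(g)F^\sharp(f)=n_*d_\sharp m_*e_\sharp=(nm')_*(d'e)_\sharp=F^\sharp(gf).$$

*The two classes.* By Lemma 4.2(c), $m_*$ has the left inverse $m^*$, and $e_\sharp$ has the right inverse $(e^\circ)_*$.

*Intersections.* Let $mn'=nm'$ be an intersection, and suppose $m_*a=n_*b$. Put $d=(m')^*b$. By Lemma 4.2,
$$n'_*d=m^*n_*b=m^*m_*a=a.$$
Then $n_*m'_*d=m_*a=n_*b$, so $m'_*d=b$. The element $d$ is unique because $m'_*$ is injective.

*Cointersections.* Let $q'p=p'q$ be a cointersection. Suppose $u,v$ are functions with $up_\sharp=vq_\sharp$. Put $h=u\circ((q')^\circ)_*$. By Lemma 4.2,
$$hp'_\sharp=u\,p_\sharp(q^\circ)_*=v\,q_\sharp(q^\circ)_*=v.$$
Then $hq'_\sharp p_\sharp=hp'_\sharp q_\sharp=up_\sharp$, so $hq'_\sharp=u$. The function $h$ is unique because $p'_\sharp$ is surjective.

*The map $\eta$.* We have $m_*\eta(x)=\eta(F(m)x)$ by (T3), and $s^*\eta(x)=\eta(x|s)$ by definition. Hence $\eta$ is natural. If $m_*z=\eta(x)$, then $z=m^*\eta(x)=\eta(x|m)$, so the image of $\eta$ is closed.

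To prove injectivity, attach to each step $t:B\rightsquigarrow X$ a pointed map $\bar t:F(B)\to F(X)$. Put $\bar m=F(m)$. Put $\overline{e^\circ}=F(e)^{-1}$ if $e$ is invertible, and let $\overline{e^\circ}$ be constantly $0$ otherwise. This assignment respects identities and composition within each type, because a composite of two $\mathcal E$-morphisms is invertible exactly when both are. It follows that
$$(t_1,\dots,t_n;x)\longmapsto\bar t_1\cdots\bar t_n\,x$$
is invariant under (T1)–(T4). It gives a left inverse to $\eta$ at each object. ∎

## 5. Proofs of Theorems A and D

Let $S(X)=\operatorname{Sub}X\sqcup\{0\}$, and define pointed maps by
$$S(f)[a]=\begin{cases}[fa]&\text{if }fa\in\mathcal M,\\ 0&\text{otherwise.}\end{cases}$$
This is functorial because $gfa\in\mathcal M$ implies $fa\in\mathcal M$. For $m\in\mathcal M$, the map $S(m)$ is injective. A subobject that factors through $m$ and $n$ factors uniquely through their intersection. So under (W), $S$ is a pointed premodel.

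The largest subobject $\top\in S(X)$ satisfies
$$\top|s\ne0\iff s\text{ is invertible}.\tag{4}$$
Indeed, $\top$ lies in the image of $S(m)$ exactly when $m$ is invertible. Likewise $S(e)\top\neq0$ exactly when $e\in\mathcal E\cap\mathcal M$.

**Lemma 5.1.** *$S^\sharp$ is conservative.*

*Proof.* Put $\xi_X=\eta(\top)\in S^\sharp(X)$. It is nonzero, and (4) gives $s^*\xi_X=0$ for every non-invertible step $s$ into $X$.

Suppose $S^\sharp(f)$ is bijective, where $f=me:X\to Y$. Then $e_\sharp$ is injective, so $e_\sharp\xi_X\ne0$. Hence $e$ is invertible. Also $m_*$ is surjective, so $\xi_Y=m_*z$ for some $z\ne0$. Then $m^*\xi_Y=z\ne0$, so $m$ is invertible. ∎

**Proof of Theorem A.** We saw (1)⇒(2) in Section 2. Proposition 4.3 and Lemmas 5.1 and 2.1 give (2)⇒(1). For (3)⇒(1), adjoin a base point to the transfer functor and apply Lemma 2.1.

For (2)⇒(3), fix a skeleton of $\mathcal C$. Let $\widetilde S(X)$ consist of $0$ and all $\mathcal M$-morphisms $P\to X$ with $P$ in the skeleton. Let morphisms act by the same rule as for $S$. These sets are small by (W) and local smallness, and $\widetilde S$ is a pointed premodel for the same reasons as $S$.

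Any isomorphism $P\to X$ satisfies (4) in place of $\top$. So the proof of Lemma 5.1 shows that $G=\widetilde S^\sharp$ is a conservative model.

Suppose $f,g$ are parallel and $G(f)=G(g)$. Factor $f=me$ through an object $P$ of the skeleton. In the form of Lemma 2.1, $f$ and $g$ have the same kernel and the same image. Hence $g=m\alpha e$ for an automorphism $\alpha$ of $P$. Cancelling $G(m)$ and $G(e)$ gives $G(\alpha)=\mathrm{id}$. Thus
$$\eta(\alpha)=G(\alpha)\eta(1_P)=\eta(1_P).$$
Since $\eta$ is injective, $\alpha=1_P$ and $f=g$. ∎

**Proof of Theorem D.** Suppose a form has finite fibres. By the known facts, (H) holds and all $\operatorname{Sub}X$ and $\operatorname{Quot}X$ are finite. A non-invertible step $A\rightsquigarrow X$ identifies $\Lambda_A$ with a proper interval of $\Lambda_X$. So there is no infinite sequence of such steps.

Conversely, assume the stated conditions. By (T3), every nonzero element of $S^\sharp(X)$ has the form $[w;\top]$. By (T1) and (T2), we may remove all invertible steps of $w$ and make the others chosen representatives. Such towers $w$ over $X$, ordered by extension, form a finitely branching tree with no infinite branch. By König's lemma, $S^\sharp(X)$ is finite. Apply Lemma 2.1 with $k=\mathbb F_2$. ∎

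## 6. Proof of Theorem B

We evaluate on a category of models, following the strategy of Barr [B].

Let $\mathcal C$ be small, so that (W) holds. Let $\kappa$ be an infinite cardinal bounding the number of its morphisms. Call a functor *bounded* if all its values have cardinality at most $\kappa$.

Adjoining a base point to a premodel and applying Proposition 4.3 gives the following statement. The bound is preserved because towers are finite sequences.

> $(\ast)$ Every bounded premodel is a closed subfunctor of a bounded model.

Let $\mathcal K$ be the category of bounded models and all natural transformations. It is essentially small, so $[\mathcal K,\mathbf{Set}]$ is a presheaf topos. Define
$$J:\mathcal C\to[\mathcal K,\mathbf{Set}],\qquad J(X)(K)=K(X).$$
Monomorphisms, epimorphisms, pullbacks and pushouts in the target are pointwise. So $J$ has the required preservation properties.

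Fix $X$. The functor $H=\mathcal C(X,-)$ is a bounded premodel. By $(\ast)$ it is a closed subfunctor of some $N\in\mathcal K$. For $f:X\to Y$ we have $J(f)_N(1_X)=f$. Hence $J$ is faithful.

To prove fullness, let $\theta:JX\to JY$ be natural and put $r=\theta_N(1_X)\in N(Y)$. Take any $K\in\mathcal K$ and $x\in K(X)$. Let $P$ be the pushout of the inclusion $H\to N$ and the map $H\to K$ sending $1_X$ to $x$. Its values are
$$P(Z)=K(Z)\sqcup\bigl(N(Z)\setminus H(Z)\bigr).$$

Since $H$ is closed, $\mathcal M$-morphisms preserve both summands, and they act injectively on each. The first summand sends intersections to pullbacks. So does the second: a compatible pair outside $H$ comes from a unique element of $N$, which lies outside $H$ because $H$ is a subfunctor. Thus $P$ is a bounded premodel. By $(\ast)$ it embeds in some $P'\in\mathcal K$.

We obtain natural maps $u:N\to P'$ and $v:K\to P'$ with three properties:

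- $v$ is injective;
- $u(f)=v(K(f)x)$ for every $f\in H(Z)$;
- $u(z)$ lies in the image of $v$ only if $z$ lies in $H$.

Naturality of $\theta$ gives
$$u(r)=\theta_{P'}(u(1_X))=\theta_{P'}(v(x))=v(\theta_K(x)).$$
Therefore $r\in H(Y)=\mathcal C(X,Y)$ and $\theta_K(x)=K(r)x$. The element $r$ does not depend on $(K,x)$, and at least one such pair exists, namely $(N,1_X)$. Hence $\theta=J(r)$, and $J$ is full.

For the final assertion, suppose a small category has a noetherian form. Then (H) holds and we can construct $J$. If $J(me)$ is monic, then $J(e)$ is invertible, so $e$ is invertible. Dually, if $J(me)$ is epic, then $m$ is invertible. Thus the monomorphisms and epimorphisms of the topos between objects $JX$ come exactly from $\mathcal M$ and $\mathcal E$. It follows that the essential image of $J$ has the three closure properties.

Conversely, a full subcategory with these closure properties inherits a proper factorization system satisfying (H). If it is essentially small, then (W) holds and Theorem A applies. ∎

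## 7. Proof of Theorem C

### Necessity

Suppose the fibres are distributive. Let $e\in\mathcal E$ and put $K=\operatorname{Ker}e$. By (N1),
$$e^{-1}e_!(U\wedge U')=(U\wedge U')\vee K=(U\vee K)\wedge(U'\vee K)=e^{-1}(e_!U\wedge e_!U').$$
The map $e^{-1}$ is injective, so $e_!$ preserves binary meets. Now $\operatorname{Im}e(m)=e_!\operatorname{Im}m$, and $\operatorname{Im}$ is a meet-preserving order embedding. This gives (C1). Condition (C2) is dual.

### Sufficiency

We construct a model in which morphisms act by partial injections. The link between distributivity and partial injections goes back to Grandis's work on exact categories [G].

Take $F=S$ and add one more move.

- **(T5)** Replace consecutive steps $(m,(e')^\circ)$ by $(e^\circ,m')$ whenever $em=m'e'$.

Let $G(X)$ be the resulting quotient of $S^\sharp(X)$. Prefixing clearly respects (T5). We show that restriction does too.

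Suppose first that the rung reaching these two steps is some $n\in\mathcal M$.

For the steps $(m,(e')^\circ)$, form the intersection $nm_1=mn_1$. Then factor $e'n_1=jd$ with $d\in\mathcal E$ and $j\in\mathcal M$. The output steps are $(m_1,d^\circ)$, and the outgoing rung is $j$.

For the steps $(e^\circ,m')$, first factor $en=n_2e_1$. We have
$$n_2e_1m_1=enm_1=emn_1=m'e'n_1=m'jd.$$
Orthogonality of $d$ and $n_2$ gives a morphism $m_2$ with
$$m_2d=e_1m_1,\qquad n_2m_2=m'j.$$
The second equation shows that $m_2\in\mathcal M$. By (C1),
$$[m'j]=e(mn_1)=e(m)\wedge e(n)=[m']\wedge[n_2].$$
So the square $n_2m_2=m'j$ is an intersection, and we may use it as the second diamond. The output steps are then $(e_1^\circ,m_2)$, and the outgoing rung is again $j$.

Since $e_1m_1=m_2d$, the two outputs differ by (T5). The two ladders can be continued identically from $j$.

If the incoming rung has type $\mathcal E$, apply the same argument in $\mathcal C^{\mathrm{op}}$, using (C2). This is legitimate because steps, diamonds and the relation (T5) are self-dual, and the argument did not involve marks.

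Thus all maps $s_*$ and $s^*$ descend to $G$ and satisfy Lemma 4.2. The proof that $F^\sharp$ is a model used only that lemma, so $G$ is a pointed model. Move (T5) does not change marks, so the class of $\xi_X$ is still nonzero. The proof of Lemma 5.1 therefore shows that $G$ is conservative.

We claim that in $G$
$$s^*z\ne0\quad\Longrightarrow\quad s_*s^*z=z.\tag{5}$$
For every diamond $(s,t;t',s')$, consecutive steps $(s,t')$ can now be replaced by $(t,s')$. This uses (T2) if the types agree and (T5) otherwise. Write $z=[w;\top]$, and take a ladder with output steps $w'$ and last rung $s_n$. Making the replacement at each diamond gives
$$s_*s^*z=[s,w';\,\top|s_n]=[w,s_n;\,\top|s_n].$$
If $s^*z\ne0$, then $s_n$ is invertible by (4). Moves (T1) and (T2) then reduce the last expression to $[w;\top]$. This proves (5).

By (5), $G(e)$ is injective outside the preimage of $0$ for each $e\in\mathcal E$. Since $G(m)$ is injective for $m\in\mathcal M$, the same holds for every $G(f)$. So in Lemma 2.1, each $V(f)$ kills some basis vectors and sends the others to distinct basis vectors.

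Consequently, the subspaces spanned by subsets of the bases are closed under images and preimages. They form bounded sublattices containing all kernels and images, so (N1)–(N3) restrict to them. This is a noetherian form inducing $(\mathcal E,\mathcal M)$, and its fibre over $X$ is the power set of $G(X)\setminus\{0\}$. ∎

**Example.** Consider a tree category of [J] with the empty tree adjoined, with its system of prunings and subtree inclusions. This system has a distributive noetherian form exactly when all labels have arity at most one. In that case all $\operatorname{Sub}X$ and $\operatorname{Quot}X$ are chains, so (C1) and (C2) hold. Otherwise, totally pruning a tree with two empty leaves identifies two disjoint subobjects, and (C1) fails.

**Remark.** These theorems concern existence. As [DJvN] point out, different forms inducing the same system can compare kernels with images differently. In the forms built here no morphism has bottom image, so a smaller form, when one is available, is better suited to studying exact sequences. Theorem A shows that the noetherian axioms place no constraint on the underlying factorization system beyond (H) and (W).

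## References

[AHS] J. Adámek, H. Herrlich and G. E. Strecker, *Abstract and Concrete Categories*, Wiley, 1990.

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[B] M. Barr, Representation of categories, *J. Pure Appl. Algebra* 41 (1986), 113–137.

[DJvN] K. Dayaram, Z. Janelidze and F. van Niekerk, Transfer theory for noetherian forms, arXiv:2609.33469.

[G] M. Grandis, *Homological Algebra: The Interplay of Homology with Distributive Lattices and Orthodox Semigroups*, World Scientific, 2012.

[GJ] A. Goswami and Z. Janelidze, Duality in non-abelian algebra IV. Duality for groups and a universal isomorphism theorem, *Adv. Math.* 349 (2019), 781–812; arXiv:1704.01863.

[J] Z. Janelidze, Noetherian forms of free non-symmetric operads, arXiv:2609.10501.

[JvN] Z. Janelidze and F. van Niekerk, Toposes have an optimal noetherian form, arXiv:2304.03814.

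[ML] S. Mac Lane, Duality for groups, *Bull. Amer. Math. Soc.* 56 (1950), 485–516.
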